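# Principal binets by mirrors: short proofs of the Lie correspondence and of consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affolter and Techter proved that principal binets correspond to polar line bicongruences in Lie geometry, and that they are multi-dimensionally consistent. We give short, self-contained proofs of both results. They use one object, the *mirror* of an edge: the plane through the dual edge that is perpendicular to the edge. The Lie lift moves along an edge by adding multiples of the mirror's coordinate vector. Orthogonality propagates across a cube because the mirrors of the cube pass through one point.

## 1. Known results and what is new

The main theorem of Affolter and Techter [AT1, Lemmas 17.2, 17.3 and Theorem 17.4] identifies the Lie lifts of principal binets with polar line bicongruences in $\mathbb{RP}^5$. It extends Bobenko and Suris's description of circular and conical nets by isotropic line congruences [BS1]. A second result [AT1, Theorems 21.7, 21.10] says that principal binets extend consistently to $\mathbb Z^N$. This was developed for any ambient dimension in [AT2, Theorems 1.3, 1.7]. It extends results on conjugate nets [DS] and circular nets [CDS].

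**The known proof of the correspondence.** The only proof I know is that of [AT1]. It has five stages.

1. Construct a Möbius lift. This goes back to Techter [T]; see also Dellinger [D].
2. Pass to the planes of the binet, construct a normal binet, and obtain a Laguerre lift from it.
3. Prove that the two lifts are polar to each other.
4. Join them, and show by regularity and a dimension count that adjacent lines meet.
5. For the converse, recover a principal binet from each lift and show that the two coincide.

The shortest versions of stages 1 and 2 are two separate closure identities, one additive and one multiplicative [AT1, Coordinates 7.6, 11.4].

**The known proofs of consistency.** Both [AT1] and [AT2] first construct a bijection between conjugate nets on faces and on vertices, using an incidence argument in six dimensions. They then take a Möbius lift and propagate polarity. For $\mathbb R^3$, they also give a route through the Lie lift and known results on line complexes.

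**What is new.**

- Stages 1, 2 and 4 are replaced by one substitution, $(s,t)\mapsto(s+z,\ t-\kappa z)$, where $z$ is the mirror (Lemma 2). Neither closure identity nor the dimension count is needed. Stages 3 and 5 are read off from four scalar products.
- The theorem is obtained with necessary and sufficient non-degeneracy conditions. The existence theorems for Möbius and Laguerre lifts become by-products.
- Orthogonality is propagated on $\mathbb Z^N$ by a few lines of Euclidean geometry, without any quadric (Lemma 6). The bijection between face nets and vertex nets is avoided by projecting down to three dimensions (Lemma 5).

The mirror itself is not new. For circular and conical nets it is the reflection plane of [BS1, PW]. In [AT1] it occurs as a radical plane and as the span of two normals. The new step is to use it as one vector that transports the whole Lie lift.

## 2. Definitions and the main theorem

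Let $D$ be the set of vertices and faces of $\mathbb Z^2$. Write $d\sim d'$ if one of $d,d'$ is a face and the other is a vertex of that face. A *cross* $(v,f,v',f')$ consists of the two ends $v,v'$ of an edge and the two faces $f,f'$ containing it. The graph $(D,\sim)$ is a square grid, and its squares are the crosses.

A *binet* is a map $b:D\to\mathbb R^3$. It is

- *conjugate* if, for each $d$, the four points $b(d')$ with $d'\sim d$ lie in a plane $\Pi(d)$;
- *orthogonal* if $(b(v')-b(v))\cdot(b(f')-b(f))=0$ at every cross;
- *principal* if it is conjugate and orthogonal;
- *regular* if, for each $d$, no three of the four points $b(d')$ with $d'\sim d$ are collinear.

Regularity in [AT1] also requires $b(d)\ne b(d')$ for $d\sim d'$, which we do not need. If $b$ does not determine the planes $\Pi(d)$, we regard them as part of the data.

Equip $\mathbb R^6=\mathbb R^3\times\mathbb R\times\mathbb R\times\mathbb R$ with the Lie form, of signature $(4,2)$:
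$$
\langle (x,\eta,\alpha,\beta),(x',\eta',\alpha',\beta')\rangle
= x\cdot x'-\eta\alpha'-\eta'\alpha-\beta\beta' .
$$
In the basis of [AT1], the vector $(x,\eta,\alpha,\beta)$ is $x+2\eta e_\infty+\alpha e_0+\beta e_6$. *Polar* means orthogonal for this form. Möbius geometry lives in the hyperplane $\{\beta=0\}$ of $\mathbb{RP}^5$, and Laguerre geometry in $\{\alpha=0\}$. Let $\Sigma=\{\alpha=\beta=0\}$.

- A *Möbius lift* of $b$ is a family of points $[b(d),\rho(d),1,0]$ in which incident members are polar.
- A *Laguerre lift* of a family of planes $\Pi$ is a family of points $[n(d),h(d),0,\beta(d)]$, with $\Pi(d)=\{p: n(d)\cdot p=h(d)\}$, in which incident members are polar.
- A *line bicongruence* is a family of lines $L(d)\subset\mathbb{RP}^5$ such that, at every cross, $L(v)\cap L(v')$ and $L(f)\cap L(f')$ are points. It is *polar* if $L(d)$ and $L(d')$ are polar whenever $d\sim d'$.
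- A *Lie lift* of a conjugate binet is a line bicongruence whose section with $\{\beta=0\}$ is a Möbius lift of $b$ and whose section with $\{\alpha=0\}$ is a Laguerre lift of $\Pi$.

We also use the condition

> **(P)** $\Pi(d)$ and $\Pi(d')$ are not perpendicular when $d\sim d'$.

**Theorem 1.**

**(a)** *A regular conjugate binet has a Lie lift if and only if it is principal and satisfies (P). Its Lie lifts then form a two-parameter family, parametrized by $\mathbb R\times(\mathbb R\setminus\{0\})$.*

**(b)** *Every Lie lift is a polar line bicongruence whose lines miss $\Sigma$.*

**(c)** *Every polar line bicongruence whose lines miss $\Sigma$ is a Lie lift of a unique principal binet.*

Lie invariance follows at once. An element of $O(4,2)$ preserves polarity and intersections. It therefore takes a Lie lift to a Lie lift whenever the image lines miss $\Sigma$.

Neither side condition weakens the result of [AT1], since the theorem shows that both are necessary. A line that meets $\Sigma$ does not define a finite point $b(d)$. Condition (P) is part of the definition of a regular principal binet [AT1, Definitions 10.3, 15.1], and it enters the proof of Theorem 17.4 there through the Laguerre lift.

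Condition (P) is not automatic. Place the faces of $\mathbb Z^2$ at half-integer points and put $b(i,j)=(\gamma(i),j)$, where $\gamma:\frac12\mathbb Z\to\mathbb R^2$ is injective. This binet is principal and regular in the sense above. It violates (P) if $\gamma(1)-\gamma(0)$ is perpendicular to $\gamma(\frac12)-\gamma(-\frac12)$.

## 3. Proof of Theorem 1

A line misses $\Sigma$ exactly when it has a basis
$$
s=(b,\rho,1,0),\qquad t=(n,h,0,1).
$$
This basis is unique, and $[s]$, $[t]$ are the sections of the line with $\{\beta=0\}$, $\{\alpha=0\}$. Two such lines are polar exactly when
$$
b\cdot b'=\rho+\rho',\qquad n\cdot n'=1, \tag{1}
$$
$$
n\cdot b'=h,\qquad n'\cdot b=h'. \tag{2}
$$

Given a conjugate binet, call such a line *admissible at $d$* if $b=b(d)$ and $n\cdot p=h$ is an equation of $\Pi(d)$. The admissible lines at $d$ have two free parameters: the number $\rho$ and the nonzero scale of $(n,h)$. For admissible lines at $d\sim d'$, equations (2) hold automatically, because $b(d')\in\Pi(d)$ and $b(d)\in\Pi(d')$.

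**Proof of (b).** In a Lie lift, the only point of $L(d)$ with $\beta=0$ has $\alpha\neq0$. So $L(d)$ misses $\Sigma$ and is admissible. Equations (1) are the polarity conditions of the Möbius and Laguerre lifts, and (2) is automatic. ∎

**Proof of (c), and of "only if" in (a).** Read off $b,\rho,n,h$ from the lines. By (1), $n(d)\ne0$. By (2), $b$ is conjugate with planes $n(d)\cdot p=h(d)$. The alternating sum of $b\cdot b'=\rho+\rho'$ around a cross is the orthogonality condition, and $n\cdot n'=1$ gives (P). By (1), the two sections are Möbius and Laguerre lifts. This proves (c). By (b), the argument applies to every Lie lift. ∎

It remains to construct the lifts. Let $b$ be regular and principal, and assume (P).

**Lemma 2 (mirror lemma).** *Let $(v,f,v',f')$ be a cross and let $L$ be admissible at $v$. There is an admissible line $L'$ at $v'$ that meets $L$ in a point and is polar to the same admissible lines at $f$ and $f'$ as $L$ is. The same holds with vertices and faces interchanged.*

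*Proof.* Put $a=b(v')-b(v)\neq0$. By orthogonality, $a\cdot b(f)=a\cdot b(f')=:\eta$. Define the mirror and its coordinate vector by
$$
E=\{p: a\cdot p=\eta\},\qquad z=(a,\eta,0,0).
$$
The plane $E$ contains $b(f)$ and $b(f')$. It is perpendicular to $\Pi(f)$ and $\Pi(f')$, since these contain $b(v)$ and $b(v')$. These two facts say that $z$ is polar to every admissible line at $f$ or $f'$.

The planes $\Pi(v)$, $\Pi(v')$ and $E$ all contain the line $b(f)b(f')$. By (P), $E$ differs from the other two. So, if $s=(b(v),\rho,1,0)$ and $t=(n,h,0,1)$ span $L$, then $\Pi(v')$ has an equation with coefficients $(n,h)-\kappa(a,\eta)$ for some $\kappa\in\mathbb R$. Hence
$$
s'=s+z,\qquad t'=t-\kappa z \tag{3}
$$
span an admissible line $L'$ at $v'$.

Adding multiples of $z$ does not affect polarity with admissible lines at $f$ or $f'$. The lines $L$ and $L'$ are distinct because $a\ne0$, and they share the point represented by $t+\kappa s=t'+\kappa s'$. The argument is symmetric in vertices and faces. ∎

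**Proof of "if" in (a).** Let $d\sim d'$. Each admissible line at $d$ is polar to exactly one admissible line at $d'$: the first equation in (1) fixes $\rho'$, and by (P) the second fixes the scale of $(n',h')$. This defines a reversible transport of admissible lines along the edges of the grid $(D,\sim)$.

By Lemma 2, the routes $v\to f\to v'$ and $v\to f'\to v'$ both carry $L$ to $L'$. So the transport is trivial around every square of the grid, and hence around every closed path. Each admissible line at one fixed $d_0$ therefore extends to exactly one polar family of admissible lines. By Lemma 2 again, this family is a line bicongruence, so it is a Lie lift. By the proof of (b), all Lie lifts arise in this way. ∎

This completes the proof of the main theorem. Note that (3) contains the discrete Rodrigues formula $n(v')-n(v)=-\kappa\,(b(v')-b(v))$. The point $[t+\kappa s]$ is the lifted principal curvature sphere of the edge.

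### By-product: lifts without conjugacy

Each half of (3) can be used alone. This gives [AT1, Theorems 7.4, 13.4].

**Corollary 3.**

**(i)** *A binet has a Möbius lift if and only if it is orthogonal.*

**(ii)** *Let $(\Pi(d))_{d\in D}$ be planes satisfying (P), such that $\ell=\Pi(v)\cap\Pi(v')$ and $\ell^*=\Pi(f)\cap\Pi(f')$ are lines at every cross. Then $\Pi$ has a Laguerre lift if and only if $\ell\perp\ell^*$ at every cross.*

*In each case the lifts form a one-parameter family.*

*Proof.* For (i), repeat the arguments above with $s$ alone.

For existence in (ii), repeat them with $t$ alone. Take $a$ to be a direction vector of $\ell^*$ and $E$ the plane through $\ell$ perpendicular to $a$.

Conversely, in a Laguerre lift $\beta\beta'=n\cdot n'\neq0$, so we may scale to $\beta=1$. The nonzero vector $n(v')-n(v)$ is then perpendicular to $n(f)$ and $n(f')$, so it is parallel to $\ell^*$. It is also perpendicular to $\ell$. ∎

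## 4. Consistency

This section is independent of Section 3. Binets are now maps from the vertices and two-dimensional faces of $\mathbb Z^N$ to $\mathbb R^m$, where $N,m\ge3$. Conjugacy again means that the points incident to $d$ lie in a two-dimensional plane $\Pi(d)$. A cross consists of the ends of an edge and any two faces containing it.

As in [AT2, Remark 2.3], we describe a conjugate binet by the point $b(v)$ and the plane $\Pi(v)$ at each vertex. On each face $f$ these must satisfy:

> **(F)** The four points lie in a plane $\Pi(f)$, the four planes pass through a point $b(f)$, and planes at adjacent vertices share a line.

The face is *non-degenerate* if any three of the points span $\Pi(f)$ and any three of the planes meet only in $b(f)$.

An edge $e=vv'$ has a vector $a_e=b(v')-b(v)$ and a *dual line* $\ell_e=\Pi(v)\cap\Pi(v')$. The dual line contains $b(f)$ for every face $f\supset e$. Call $e$ *orthogonal* if $a_e\perp\ell_e$. If all edges are orthogonal, the binet is principal.

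**The cube rule.** In a unit cube of any dimension, call the vertex nearest the origin the *bottom* and the opposite vertex the *top*. Suppose that the data are known at all vertices of a 3-cube except its top $w$, and satisfy (F) on the three bottom faces. Each of the three top faces $f$ has three known vertices. Their points span $\Pi(f)$, and their planes meet in $b(f)$. Condition (F) then forces
$$
b(w)=\bigcap_f\Pi(f),\qquad \Pi(w)=\text{the span of the three points } b(f). \tag{4}
$$
Conversely, these values satisfy (F). In particular, $\Pi(w)$ shares two of the points $b(f)$ with each adjacent plane.

An application of the rule is *generic* if the following hold:

- The spans and intersections just described are planes and single points, respectively, and the faces are non-degenerate.
- The three edges at the bottom have linearly independent vectors, and their dual lines are neither concurrent nor all parallel.

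*Initial data* are points and planes at the vertices of the two-dimensional coordinate planes of $\mathbb Z^N$, satisfying (F) there. They are *generic* if every application of the rule arising from them is generic. This makes explicit the standing genericity assumption of [AT1, §21].

**Theorem 4.** *Generic initial data extend to a unique conjugate binet on $\mathbb Z^N$. If the edges in the coordinate planes are orthogonal, this binet is principal.*

**Lemma 5.** *Suppose that data satisfying (F) are given at all vertices of a 4-cube except its top, and that the rule is generic in all eight of its 3-cubes. Then the four 3-cubes at the top give the same point and the same plane there.*

*Proof.* **Points.** This is the theorem of Doliwa and Santini [DS]. For completeness we include the standard proof (see [BS2, Chapter 2]).

Write the known points as $x_S$, for $S\subsetneq\{1,2,3,4\}$. Let $\pi:\mathbb R^4\to\mathbb R^m$ be the affine map with $\pi(0)=x_\emptyset$ and $\pi(e_i)=x_i$. It is injective on the coordinate hyperplanes. So $x_S$ has a unique preimage $\hat x_S$ in $\operatorname{span}(e_i:i\in S)$, and the known faces lift to planar faces.

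Let $H_i$ be the affine span of the $\hat x_S$ with $i\in S$. It is spanned by $\hat x_i$ and the three points $\hat x_{ij}$. By genericity it is a hyperplane on which $\pi$ is injective. These hyperplanes are distinct: if $H_i=H_j$, planarity of the bottom faces would put first $\hat x_\emptyset$ and then every $\hat x_k$ in $H_i$.

So $H_i\cap H_j$ is the plane through $\hat x_{ij},\hat x_{ijk},\hat x_{ijl}$. The rule in the cube $\{S: i\in S\}$ therefore gives $\pi(H_1\cap H_2\cap H_3\cap H_4)$, which does not depend on $i$.

**Planes.** For $m=3$, use projective duality, in an affine chart of the dual space that contains the finitely many planes involved. It turns the rule for planes and its genericity conditions into those for points, so the first part applies.

For $m>3$, project to $\mathbb R^3$. A generic projection is injective on any prescribed finite list of affine subspaces of dimension at most three. Put on the list the spans of all pairs of adjacent planes, including the four candidate planes at the top. The projection then commutes with the rule for planes and preserves its genericity. If two candidates differed, we could also list the span of one of them and a point of the other outside it. Their images would then differ, contradicting the case $m=3$. ∎

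**Lemma 6 (concurrent mirrors).** *In a generic application of the cube rule, if the nine edges not ending at the top are orthogonal, then so are the other three.*

*Proof.* The mirror of an orthogonal edge $e$ is the hyperplane through $\ell_e$ perpendicular to $a_e$. It has the equation $a_e\cdot(p-b(f))=0$, for either face $f\supset e$ of the cube. The mirrors of the three bottom edges have independent normals, so they have a common point $c$.

Call a face $f$ *centred* if $c-b(f)\perp\Pi(f)$. If the mirrors of two consecutive edges of $f$ contain $c$, then $f$ is centred. If $f$ is centred, then the mirror of each of its orthogonal edges contains $c$.

Thus the three bottom faces are centred. So all nine mirrors contain $c$, and so the three top faces are centred. If $e$ is the common edge of two top faces $f,f'$, then $a_e$ is perpendicular to $c-b(f)$ and to $c-b(f')$. Hence it is perpendicular to the line $\ell_e$ through $b(f)$ and $b(f')$. ∎

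For a circular net in $\mathbb R^3$ with its associated conical net, $c$ is the centre of the cube's circumsphere, familiar from Miquel's theorem. Points attached to cubes also appear in [AT2], in the comparison with discrete orthogonal coordinate systems.

**Proof of Theorem 4.** Construct the data at $w$ by induction on $|w|_1=\sum_i|w_i|$. If $w$ has at most two nonzero coordinates, then $w$ and all edges and faces with top $w$ belong to the initial data.

Otherwise, $w$ is the top of one 3-cube for each triple of its nonzero coordinates, and each such cube prescribes a value by (4). By Lemma 5, triples that share two indices prescribe the same value. Any two triples are joined by a chain of such steps, so all the values agree. Every face with top $w$ lies in one of these cubes, so it satisfies (F). This proves existence, and uniqueness holds because (4) is forced.

Every edge with top $w$ also lies in one of these cubes. If the initial edges are orthogonal, Lemma 6 and the same induction show that all edges are orthogonal. ∎
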